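\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Harnack Inequality for Degenerate Diffusion
Operators Arising in Population Biology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Mazzeo proved a parabolic Harnack inequality, valid up to the
boundary, for generalized Kimura diffusion operators with positive, variable
weights and logarithmically singular drifts. We deduce it from the classical
interior Harnack inequality and a Hardy inequality, which follows from one
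integration by parts. The first shows that a positive solution and its
reciprocal grow at most polynomially at the boundary. The second shows that a
subsolution with such growth is bounded. No doubling property, Poincar\'e
inequality or logarithmic estimate is needed for the degenerate operator. The
argument applies equally to the adjoint equation, and we use it to recover the
smoothness of weak solutions and the Gaussian upper bound for the heat kernel.
\end{abstract}

\section{Introduction}

The diffusion limit of the Wright--Fisher model is generated by an operator on
a simplex, with second order part
$\sum(x_i\delta_{ij}-x_ix_j)\pa_{x_i}\pa_{x_j}.$ Epstein and
Mazzeo~\cite{EMbook} placed this example in a larger class, the generalized
Kimura diffusion operators on a manifold with corners $P.$ Near each point of
$P$ there are adapted coordinates $(x;y)\in S=[0,\infty)^n\times\bbR^m$ in which
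\begin{multline}\label{kimura}
L=\sum_i[x_i\pa_{x_i}^2+b_i\pa_{x_i}]+\sum_{i,j}x_ix_ja_{ij}\pa_{x_i}\pa_{x_j}
+\sum_{i,l}x_ia'_{il}\pa_{x_i}\pa_{y_l}\\
+\sum_{k,l}a''_{kl}\pa_{y_k}\pa_{y_l}+\sum_lb'_l\pa_{y_l},
\end{multline}
with $(a''_{kl})$ positive definite. The restrictions of the $b_i$ to the faces
$\{x_i=0\}$ are called the \emph{weights}. The main result of~\cite{EM},
Theorem~4.1 there, is a Harnack inequality up to the boundary when the weights
are positive. Regularity and heat kernel estimates are drawn from it.

The proof in~\cite{EM} rebuilds Moser's theory for a measure with variable
exponents. It first establishes the doubling property, and obtains a Poincar\'e
inequality from eigenvalue estimates for Bessel operators and Jerison's covering
argument. It then reworks the estimates of~\cite{SC} for positive powers,
negative powers and the logarithm of a solution, and joins them by the lemma of
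Bombieri and Giusti. The probabilistic proof of Epstein and Pop~\cite{EP} treats
the drift as a perturbation, and takes the symmetric case from~\cite{EM}. The
general theorem of Lierl and Saloff-Coste~\cite{LSC} on non-symmetric forms has
doubling and the Poincar\'e inequality among its hypotheses. In this paper we
use Moser's theory only in the interior, where it is classical, and reach the
boundary with a single estimate for subsolutions.

We work in the variables $z=(w;y)\in S,$ where $w_i=\sqrt{x_i},$ and set
$N=n+m.$ The measure is
\[
d\mu=\omega\,dz,\qquad \omega(z)=\prod_{i=1}^nw_i^{2b_i(z)-1}.
\]
We assume that the $b_i$ are Lipschitz on $S,$ that $b_i\geq\beta>0,$ and that
they are constant for $|z|\geq R_0.$ The equation is defined by the form
\begin{equation}\label{form}
Q(u,\varphi)=\int\big[A\nabla u\cdot\nabla\varphi+\varphi\,X\cdot\nabla u
+u\,Y\cdot\nabla\varphi+cu\varphi\big]\,d\mu .
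\end{equation}
Here $A(z)$ is a measurable symmetric matrix with eigenvalues in
$[\lambda,\lambda^{-1}],$ and $X,Y,c$ are measurable functions of $(t,z).$

Let $\cD$ be the closure of the compactly supported Lipschitz functions on $S$
in the norm $(\int[|\nabla g|^2+g^2]d\mu)^{1/2},$ and let $W$ be relatively open
in $\bbR\times S.$ We call $u$ a \emph{weak solution} in $W$ if, for every
Lipschitz $\varphi$ with compact support in $W,$ we have
$\varphi u\in L^2(\bbR;\cD)$ and
\begin{equation}\label{weak}
-\iint u\,\pa_t\varphi\,d\mu\,dt+\int Q(u,\varphi)\,dt=0.
\end{equation}
For a \emph{subsolution} the left side is $\leq0$ whenever $\varphi\geq0.$ Test
functions need not vanish on $\pa S,$ so~\eqref{weak} includes the natural
boundary condition.

Balls $B_r(z)\subset S$ refer to a length metric $\varrho$ satisfying
$\lambda|z-z'|\leq\varrho(z,z')\leq\lambda^{-1}|z-z'|.$ The intrinsic metric
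used in~\cite{EM} is one of these. Suprema and infima are essential ones. We set
\[
s=\min\{\beta,\tfrac12\},\qquad d_r(z)=\min\{r,w_1,\dots,w_n\},\qquad d=d_1.
\]

\begin{theorem}\label{main}
For each $K\geq0$ there is a constant $C,$ depending only on $K,\lambda,N$ and
the $b_i,$ with the following property. Let $r>0,$ $t_0\in\bbR,$ $z_0\in S,$ and
suppose that
\begin{equation}\label{lower}
r^2\big(|X|^2+|Y|^2+|c|\big)\leq K(r/d_r)^{s/2}
\quad\text{in }W=(t_0-4r^2,t_0)\times B_{2r}(z_0).
\end{equation}
Then every non-negative weak solution in $W$ satisfies
\[
\sup_{W^-}u\leq C\inf_{W^+}u,
\]
where $W^-=(t_0-3r^2,t_0-2r^2)\times B_r(z_0)$ and
$W^+=(t_0-r^2,t_0)\times B_r(z_0).$
\end{theorem}

If there are no lower order terms, then one constant serves for all $r>0.$ If
\begin{equation}\label{global}
|X|^2+|Y|^2+|c|\leq Md^{-s/2},
\end{equation}
and $R\geq1,$ then one constant serves for all $r\leq R$: since $d_r\leq Rd,$
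condition~\eqref{lower} holds with $K=MR^2.$ This covers the operators
of~\cite[Theorem~4.1]{EM}. There $Y=0,$ $c$ is bounded, and the drift (written
$AX$ in that paper) is bounded by a multiple of $(1+|\log d|)^k.$

\begin{remark}
Theorem~4.1 of~\cite{EM} is printed with no upper bound on $r,$ although two of
the lemmas from which it is deduced assume that $r<R.$ Without such a bound the
statement is false. Take $n=1,$ $m=0,$ $b_1=\frac12,$ $A=\frac14,$ $X=Y=0$ and
$c=\frac14\mathbf 1_{[0,1]}.$ The $\cC^1$ function that equals $\cosh w$ on
$[0,1]$ and is affine on $[1,\infty)$ is a positive stationary solution, and the
ratio of its supremum to its infimum on $B_r(0)$ is unbounded as $r\to\infty.$
Under~\eqref{global} we therefore claim independence of $R$ only when $M=0.$
\end{remark}

On a compact $P$ the weights of $L$ determine a finite measure $\mu_L,$ and the
principal symbol determines a distance $\varrho;$ see Section~\ref{sec.app}.
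From Theorem~\ref{main} we also obtain Theorems~1.1 and~1.2 of~\cite{EM}.

\begin{theorem}\label{app}
Let $L$ be a generalized Kimura diffusion operator with smooth coefficients and
positive weights on a compact manifold with corners $P.$
\begin{enumerate}
\item[(a)] The weak solution of $\pa_tu=Lu$ with initial data in
$L^2(P;d\mu_L)$ belongs to $\cC^\infty((0,\infty)\times P).$
\item[(b)] The operator $e^{tL}$ has a kernel $p_t(\xi,\eta)\,d\mu_L(\eta),$
which is smooth in $(t,\xi)\in(0,\infty)\times P$ for each $\eta\in P.$ For all
$t>0$ and $\xi,\eta\in P,$
\[
p_t(\xi,\eta)\leq
\frac{C\exp\big(Ct-\varrho(\xi,\eta)^2/(Ct)\big)}
{\sqrt{\mu_L(B_{\sqrt t}(\xi))\,\mu_L(B_{\sqrt t}(\eta))}}.
\]
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has two steps. Normalize a positive solution $u$
to equal $1$ at an interior point, at a time between $W^-$ and $W^+.$ A chain of
interior Harnack inequalities gives $u\leq C(r/d_r)^{\gamma}$ at earlier times,
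and $1/u\leq C(r/d_r)^{\gamma}$ at later times. Both $u$ and $1/u$ are
subsolutions, and we show that a subsolution with such a majorant is bounded,
however large $\gamma$ may be.

This plan is borrowed from proofs of the Carleson estimate for solutions that
\emph{vanish} on the boundary; see~\cite{CFMS}, Aikawa's use~\cite{Aik} of a
theorem of Domar~\cite{Dom}, and De Silva and Savin~\cite{DS1,DS2}. Our
observation is that, under the natural boundary condition, it applies to $u$ and
$1/u$ alike, and that a Hardy inequality is enough to carry it out. The
integration by parts that gives this inequality is a scale invariant version of
the one used in~\cite[Appendix~B]{EM} to control logarithmic coefficients. The
level set iteration is that of De Giorgi and Stampacchia~\cite{Sta}.

\section{A Preliminary Inequality}

Apart from the local finiteness of $\mu,$ the next lemma contains all that we
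use about the weight.

\begin{lemma}\label{hardy}
There is a constant $C$ such that, for every $r>0,$ we have
$|\nabla\log\omega|\leq C/d_r,$ and
\[
\int|f|\,(r/d_r)^s\,d\mu\leq C\int\big(r|\nabla f|+|f|\big)\,d\mu
\]
for all Lipschitz functions $f$ with compact support in $S.$
\end{lemma}

\begin{proof}
There is nothing to prove if $n=0.$ Otherwise let $\underline w=\min_iw_i,$ and
let $e_i$ be the unit vector in the $w_i$-direction. Then
\[
\nabla\log\omega=\sum_i\frac{2b_i-1}{w_i}\,e_i+F,\qquad
F=2\sum_i\log w_i\,\nabla b_i.
\]
The field $F$ vanishes outside $\Omega=\{|z|<R_0\},$ and
$|F|\leq C(1+|\log\underline w|)$ in $\Omega.$ This proves the first assertion.

Let $Z=\sum_iZ_ie_i,$ with $Z_i=\min\{w_i,r\}^{1-s}.$ Its weighted divergence is
\[
\Div_\mu Z:=\omega^{-1}\Div(\omega Z)
=\sum_i\Big[\pa_{w_i}Z_i+\frac{2b_i-1}{w_i}Z_i\Big]+Z\cdot F.
\]
The $i$th bracket equals $(2b_i-s)w_i^{-s}\geq sw_i^{-s}$ if $w_i<r,$ and is at
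least $-r^{-s}$ if $w_i>r.$ In $\Omega$ we have $|Z|\leq nR_0^{1-s},$ and so
$|Z\cdot F|\leq\frac s2\underline w^{-s}+\Lambda,$ with $\Lambda\geq0$
independent of $r.$ Hence
\[
|Z|\leq Cr^{1-s},\qquad
\Div_\mu Z\geq\tfrac s2d_r^{-s}-Cr^{-s}-\Lambda\mathbf 1_\Omega.
\]
We can remove the last term. If $r\leq R_0,$ it is absorbed by increasing $C.$
If $r>R_0,$ we replace $Z$ by $e^UZ,$ where
$U=\Lambda s^{-1}\min\{w_1,R_0\}^s,$ and note that $0\leq U\leq C$ and
$Z\cdot\nabla U\geq\Lambda\mathbf 1_\Omega.$

Along the boundary of $\{\underline w>\epsilon\}$ the field $Z$ points inward.
The divergence theorem therefore gives
\[
\int_{\underline w>\epsilon}|f|\big(\tfrac s2d_r^{-s}-Cr^{-s}\big)d\mu
\leq\int_{\underline w>\epsilon}|f|\Div_\mu Z\,d\mu
\leq Cr^{1-s}\int|\nabla f|\,d\mu,
\]
and we let $\epsilon\to0.$
\end{proof}

\section{Estimates at Unit Scale}\label{sec.unit}

To prove Theorem~\ref{main} we rescale $z$ and $\varrho$ by $r,$ and $t$ by
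$r^2,$ and translate in time. Writing $B_a=B_a(z_0),$ we then have
\[
W=(0,4)\times B_2,\qquad W^-=(1,2)\times B_1,\qquad W^+=(3,4)\times B_1.
\]
By Lemma~\ref{hardy} and~\eqref{lower}, the rescaled weight and coefficients
satisfy
\begin{gather}
|\nabla\log\omega|\leq C/d,\qquad
|X|^2+|Y|^2+|c|\leq Kd^{-s/2}\ \text{ in }W,\label{coef}\\
\int|f|\,d^{-s}d\mu\leq C\int(|\nabla f|+|f|)\,d\mu.\label{H1}
\end{gather}
In the rest of the proof, constants depend only on $N,\lambda,s$ and the
constants in these inequalities. Taking $f=g^2$ and passing to the closure, we
get
\begin{equation}\label{H2}
\int g^2d^{-s}d\mu\leq C\int(|\nabla g|^2+g^2)\,d\mu,\qquad g\in\cD.
\end{equation}
In particular $Q$ is bounded in the norm of $\cD.$ We may thus test the equation
with cut-off Lipschitz functions of the solution itself, the time derivative
being handled by Steklov averages in the usual way.

Let $e=\sum_ie_i,$ and multiply $\omega$ by a constant so that
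$\omega(z_0+e)=1.$ We have
\begin{equation}\label{shift}
d(z+\tau e)\geq\max\{d(z),\tau\},\qquad 0\leq\tau\leq1.
\end{equation}
Integrating $\nabla\log\omega$ along the segments from $z$ to $z+e$ to $z_0+e,$
we find a constant $\kappa>0$ with
\begin{equation}\label{poly}
C^{-1}d^{\kappa}\leq\omega\leq Cd^{-\kappa}\quad\text{in }B_2.
\end{equation}
These crude bounds suffice for the two estimates we need. For $g$ defined on
$I\times S,$ where $I\subset(0,4)$ is an interval, set
\[
E(g)=\sup_{t\in I}\int g^2d\mu+\iint|\nabla g|^2d\mu\,dt,
\]
and let $\nu$ be the measure with density $d^{-s/2}$ with respect to $d\mu\,dt.$

\begin{lemma}\label{sob}
We have $\int_{B_{3/2}}d^{-s}d\mu\leq C.$ Moreover, there is a $q>2$ such that
\[
\iint|g|^q\,d\nu\leq CE(g)^{q/2}
\]
for every $g\in L^2(I;\cD)$ that vanishes outside $I\times B_2.$
\end{lemma}

\begin{proof}
Apply~\eqref{H1} to $\phi^{1+\kappa/s},$ where $\phi=(2-\varrho(\cdot,z_0))_+.$
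This gives
\[
\int\phi^{1+\kappa/s}d^{-s}d\mu\leq C_1\int\phi^{\kappa/s}d\mu
\leq\frac12\int\phi^{1+\kappa/s}d^{-s}d\mu+C\int_{B_2}d^{\kappa}d\mu,
\]
where we have split the middle integral according to whether
$\phi\geq2C_1d^s$ or not. The last integral is bounded by~\eqref{poly}, and
$\phi\geq\frac12$ on $B_{3/2},$ so the first assertion follows.

Let $p=2+4/N$ and $G=g\,d\sqrt\omega.$ By~\eqref{coef},
$|G|\leq|g|\sqrt\omega$ and $|\nabla G|\leq C(|\nabla g|+|g|)\sqrt\omega.$ The
unweighted Gagliardo--Nirenberg inequality
$\int|G|^pdz\leq C\|G\|_{H^1}^2\|G\|_{L^2}^{4/N}$ holds on $S,$ by reflection.
We integrate it in $t$ and use~\eqref{poly}. With $a=p+2\kappa/N,$ this gives
the first of the inequalities
\[
\iint|g|^pd^{a}\,d\mu\,dt\leq CE(g)^{p/2},\qquad
\iint g^2d^{-s}d\mu\,dt\leq CE(g);
\]
the second follows from~\eqref{H2}. Choose $\theta\in(0,1)$ with
$\theta a-(1-\theta)s=-s/2.$ H\"older's inequality now gives the result, with
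$q=\theta p+2(1-\theta).$
\end{proof}

\section{From the Interior to the Boundary}

We keep the normalizations of Section~\ref{sec.unit} until the proof of
Theorem~\ref{main} is complete.

\subsection{Subsolutions of Polynomial Growth}

\begin{lemma}\label{domar}
Let $\gamma>0$ and $T\in\{2,4\}.$ If $v\geq0$ is a subsolution in $W$ and
$v\leq d^{-\gamma}$ in $(T-\frac54,T)\times B_{3/2},$ then $v\leq C_\gamma$ in
$(T-1,T)\times B_1.$
\end{lemma}

\begin{proof}
We work on $I=(T-\frac54,T'),$ for an arbitrary $T'<T.$ Constants may depend on
$\gamma,$ but not on $T'.$ Set
\[
\chi=\min\big\{1,\ (3-2\varrho(z,z_0))_+,\ (9+8(t-T))_+\big\},\qquad
\psi=\chi^J,\qquad J=1+4\gamma/s,
\]
and $V=\psi v.$ As $\chi=1$ on $(T-1,T)\times B_1,$ it suffices to bound $V.$

Let $\ell\geq1$ and $g=(V-\ell)_+.$ On the set $\{V>\ell\}$ we have
$\ell<\chi^Jd^{-\gamma},$ and therefore
\begin{equation}\label{key}
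d<\ell^{-1/\gamma},\qquad
|\nabla\log\psi|+|\pa_t\log\psi|\leq C\chi^{-1}\leq Cd^{-s/4}.
\end{equation}
Thus the level set lies in a thin boundary layer, and on it the terms produced
by the cutoff are no worse than the lower order coefficients.

We use the test function $\psi g,$ which vanishes near the initial time, to
obtain
\[
\frac12\int g(t)^2d\mu+\int^tQ(v,\psi g)\,dt'
\leq\int^t\!\!\int vg\,\pa_t\psi\,d\mu\,dt'
\quad\text{for a.e. }t\in I.
\]
Only $\{V>\ell\}$ contributes to these integrals. There $0\leq g\leq V$ and,
with $\zeta=\nabla\log\psi,$
\[
\psi\nabla v=\nabla g-V\zeta,\qquad\nabla(\psi g)=\psi(\nabla g+g\zeta).
\]
By Young's inequality, the integrand of $Q(v,\psi g)$ is at least
\[
\tfrac\lambda2|\nabla g|^2-C\big(|\zeta|^2+|X|^2+|Y|^2+|c|\big)V^2.
\]
Setting $\Phi(\ell)=\nu\{V>\ell\},$ we conclude from~\eqref{coef}
and~\eqref{key} that
\[
E(g)\leq C\iint_{V>\ell}V^2d\nu\leq C\iint g^2d\nu+C\ell^2\Phi(\ell)<\infty.
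\]
The first inequality in~\eqref{key} gives
$d^{-s/2}\leq\ell^{-s/(2\gamma)}d^{-s}$ on $\{V>\ell\}.$ Hence, by~\eqref{H2}
and Lemma~\ref{sob},
\begin{equation}\label{small}
\iint g^2d\nu\leq C\ell^{-s/(2\gamma)}E(g),\qquad
\Phi(\ell)\leq C\ell^{-s/(2\gamma)}.
\end{equation}
It follows that $E(g)\leq C\ell^2\Phi(\ell)$ for all $\ell\geq\ell_0,$ provided
that $\ell_0$ is a large enough constant. Lemma~\ref{sob} then shows that
\[
(\ell'-\ell)^q\,\Phi(\ell')\leq\iint g^qd\nu\leq C\ell^q\,\Phi(\ell)^{q/2},
\qquad\ell'>\ell\geq\ell_0.
\]
With $\epsilon=q/2-1$ and $\Phi_k=\Phi((2-2^{-k})\ell_0),$ this reads
$\Phi_{k+1}\leq C_22^{qk}\Phi_k^{1+\epsilon},$ where $C_2$ is independent of
$\ell_0.$ By~\eqref{small} we can fix $\ell_0$ so large that
$C_2\Phi_0^\epsilon\leq2^{-q/\epsilon}.$ Induction gives
$\Phi_k\leq2^{-qk/\epsilon}\Phi_0\to0,$ and so $V\leq2\ell_0.$
\end{proof}

\subsection{Harnack Chains}

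We recall the Harnack inequality for uniformly parabolic equations with bounded
coefficients. It is due to Moser~\cite{Mos} and, with lower order terms, to
Aronson and Serrin~\cite{AS} and Trudinger~\cite{Tru}.

\begin{theorem}\label{classical}
Let $A$ be as above, and let $u\geq0$ be a weak solution of
\begin{equation}\label{interior}
\pa_tu=\Div(A\nabla u+uY)+X'\cdot\nabla u+c'u
\end{equation}
in an open subset of $\bbR\times\bbR^N,$ where the coefficients are locally
bounded. Then $u$ is continuous. Suppose that the set contains
$[t-2h^2,t+2h^2]\times\{|z-z'|\leq2h\},$ and that $h|X'|+h|Y|+h^2|c'|\leq K'$ on
this cylinder. Then, with $H=H(N,\lambda,K')>1,$
\begin{equation}\label{step}
u(t,z_1)\leq Hu(t+2h^2,z_2)\quad\text{whenever }|z_1-z'|,\,|z_2-z'|\leq h.
\end{equation}
\end{theorem}

Let $\sigma=\lambda/(8N),$ and take $z_*=z_0+\sigma e$ as a reference point.

\begin{lemma}\label{chain}
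There are positive constants $C,\gamma$ such that, if $u\geq0$ is a weak
solution in $W$ and $u_*=u(\frac52,z_*),$ then
\[
u\leq Cd^{-\gamma}u_*\ \text{ in }(\tfrac34,2)\times B_{3/2},\qquad
u_*\leq Cd^{-\gamma}u\ \text{ in }(\tfrac{11}4,4)\times B_{3/2}.
\]
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\varphi/\omega$ in~\eqref{weak}, we see that $u$
satisfies~\eqref{interior} away from $\pa S,$ with $X'=A\nabla\log\omega-X$ and
$c'=Y\cdot\nabla\log\omega-c.$ By~\eqref{coef}, $d|X'|+d|Y|+d^2|c'|\leq C.$
Thus~\eqref{step} holds, with a fixed $H,$ whenever
\begin{equation}\label{adm}
z'\in B_{7/4},\qquad 0<h\leq\lambda d(z')/10,\qquad\tfrac12\leq t<4-2h^2.
\end{equation}

Let $z\in B_{3/2},$ with $d(z)>0,$ and join it to $z_0$ by a path of
$\varrho$-length less than $\frac32.$ Let $\Gamma$ be the segment from $z$ to
$z+\sigma e,$ followed by the translate of this path by $\sigma e.$ We
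parametrize $\Gamma$ by Euclidean arclength $\tau\in[0,\tau_*].$ It joins $z$ to
$z_*$ within $B_{7/4},$ and $\tau_*\leq C.$ By~\eqref{shift},
\[
d(\Gamma(\tau))\geq C^{-1}(d(z)+\tau).
\]
Starting with $\tau_0=0,$ define $h_j=\epsilon(d(z)+\tau_j)$ and
$\tau_{j+1}=\min\{\tau_j+h_j,\tau_*\},$ and stop on reaching $\tau_*.$ Fix the
constant $\epsilon>0$ so small that each pair $(\Gamma(\tau_j),h_j)$ is allowed
in~\eqref{adm}, and that
\[
\sum2h_j^2\leq2\max h_j\sum h_j\leq C\epsilon\leq\tfrac18.
\]
Every step but the last multiplies $d(z)+\tau_j$ by $1+\epsilon,$ so there are
at most $C(1+|\log d(z)|)$ steps.

Using~\eqref{step} we can traverse this chain in either direction, in time at
most $\frac18.$ The times in the statement differ from $\frac52$ by at least
$\frac14$ and at most $2.$ We spend the remaining time at $z_*,$ in a fixed
number of equal steps with $h\leq\lambda\sigma/10.$ The total factor is at most
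$H^{C(1+|\log d(z)|)},$ which has the form $Cd(z)^{-\gamma}.$
\end{proof}

\subsection{The Harnack Inequality and H\"older Continuity}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\epsilon>0,$ the function $u+\epsilon$ solves~\eqref{weak} with $Y$ and $c$
multiplied by $u/(u+\epsilon).$ This preserves~\eqref{coef}, so we may assume
that $u\geq\epsilon.$ Let $v=1/u.$ The test function $\varphi u^{-2},$ with
$\varphi\geq0,$ gives
\begin{multline*}
\iint\big[-v\,\pa_t\varphi+A\nabla v\cdot\nabla\varphi
+\varphi(X-2Y)\cdot\nabla v-vY\cdot\nabla\varphi-cv\varphi\big]d\mu\,dt\\
=-2\iint\varphi u^{-3}A\nabla u\cdot\nabla u\,d\mu\,dt\leq0.
\end{multline*}
Thus $1/u$ is a subsolution for the coefficients $(X-2Y,-Y,-c),$ which
satisfy~\eqref{coef} with $9K$ in place of $K.$ By Lemma~\ref{chain}, we can
apply Lemma~\ref{domar} to $u/(Cu_*)$ with $T=2,$ and to $u_*/(Cu)$ with $T=4.$
The conclusions are $\sup_{W^-}u\leq Cu_*$ and $u_*\leq C\inf_{W^+}u.$
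\end{proof}

H\"older continuity follows by Moser's oscillation argument. Constants need not
be solutions, and we allow for this as in~\cite{AS}.

\begin{corollary}\label{holder}
Assume~\eqref{global}, and let $R\geq1.$ There are constants $C$ and
$\alpha\in(0,1)$ such that, for $r\leq R,$ every bounded weak solution in the
cylinder $W$ of Theorem~\ref{main} satisfies
\[
|u(t,z)-u(t',z')|\leq C\Big(\frac{|t-t'|^{1/2}+\varrho(z,z')}{r}\Big)^{\alpha}
\sup_W|u|\quad\text{in }W^+.
\]
\end{corollary}

\begin{proof}
Let $\sup_W|u|=1.$ Fix $(t_1,z_1)\in W^+,$ and for $h\leq r/2$ set
$W_h=(t_1-4h^2,t_1)\times B_{2h}(z_1)$ and $\delta=(h/r)^{1/2}.$ In $W_h,$ the
functions
\[
v_+=\sup_{W_h}u-u+\delta,\qquad v_-=u-\inf_{W_h}u+\delta
\]
solve~\eqref{weak} with $Y$ and $c$ multiplied by $\mp u/v_\pm.$ These factors
are bounded by $1/\delta,$ and
$h^2\delta^{-2}Md^{-s/2}\leq MR^2(h/d_h)^{s/2}.$ So Theorem~\ref{main} applies
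to $v_\pm$ with $K=MR^2.$ Adding the two inequalities, we get
\[
\osc_{W_{h/2}}u\leq(1-C^{-1})\osc_{W_h}u+2(h/r)^{1/2}.
\]
Iteration gives $\osc_{W_h}u\leq C(h/r)^\alpha,$ which implies the assertion.
\end{proof}

\section{Applications to Kimura Diffusions}\label{sec.app}

Let $P$ and $L$ be as in Theorem~\ref{app}. Multiplying a smooth positive
density by powers of boundary defining functions, we obtain a measure which in
adapted charts has the form
\[
d\mu_L=e^U\prod_ix_i^{\tilde b_i-1}dx\,dy.
\]
Here $U$ is smooth, and $\tilde b_i$ is a smooth positive function with
$\tilde b_i-b_i=O(x_i).$ The other choices of $\mu_L$ admitted in~\cite{EM}
differ from this one by a factor bounded above and below, which does not affect
Theorem~\ref{app}. The principal symbol of $L$ defines a Riemannian metric, with
distance $\varrho.$ In small charts it is uniformly equivalent to the Euclidean
metric in $(w;y).$

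Let $L_0$ be the operator with the same principal symbol as $L$ that annihilates
constants and is formally symmetric with respect to $\mu_L.$ In a chart, the
coefficient of $\pa_{x_i}$ in $L_0$ is $\tilde b_i+O(x_i(1+|\log d|)),$ and that
of $\pa_{y_l}$ is $O(1+|\log d|).$ Comparing with~\eqref{kimura}, and using
$x_i\pa_{x_i}=\frac12w_i\pa_{w_i},$ we see that
\[
L=L_0-X\cdot\nabla,\qquad|X|\leq C(1+|\log d|).
\]
For $u\in\cC^\infty(P)$ and $\varphi$ Lipschitz we therefore have
\begin{equation}\label{green}
-\int_P\varphi\,Lu\,d\mu_L=Q(u,\varphi)
:=\int_P\big[\nabla u\cdot\nabla\varphi+\varphi\,X\cdot\nabla u\big]d\mu_L,
\end{equation}
where gradients and inner products are now the Riemannian ones. There is no
boundary term, since the flux through $\{x_i=\epsilon\}$ is
$O(\epsilon^{\min\tilde b_i}).$ Weak solutions of $\pa_tu=Lu$ are defined by
this form.

In each chart $|X|^2\leq\epsilon d^{-s}+C_\epsilon.$ Hence~\eqref{H2} and a
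partition of unity give
\begin{equation}\label{formbound}
\int_P|X|^2g^2d\mu_L\leq\frac12\int_P|\nabla g|^2d\mu_L+C\int_Pg^2d\mu_L.
\end{equation}
Thus $Q$ is bounded on the form domain, and is coercive after adding a multiple
of the $L^2$ inner product $\langle\cdot,\cdot\rangle.$ By the standard
variational theory, each $f\in L^2$ is the initial value of a unique weak
solution $T_tf=e^{tL}f.$ Testing with the negative part of a solution shows that
$T_t,$ and hence $T_t^*,$ preserves positivity.

The adjoint semigroup solves an equation of the form~\eqref{weak}, with $(0,X)$
in place of $(X,Y).$ In either equation, we remove the factor $e^U$ from the
measure by using test functions $e^{-U}\varphi.$ This adds $-A\nabla U$ to $X$
and $-Y\cdot\nabla U$ to $c,$ so~\eqref{global} holds. We extend the
coefficients from a finite set of charts to $S,$ and apply Theorem~\ref{main}
and Corollary~\ref{holder}. For $f\geq0,$ the functions $u=T_tf$ and $u=T_t^*f$
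are then locally bounded and locally H\"older continuous on $(0,\infty)\times P,$
and there is an $r_0>0$ such that
\begin{equation}\label{HP}
u(t,\xi)\leq Cu(t+3r^2,\xi')\quad\text{for }\xi'\in B_r(\xi),\quad
r\leq\min\{\sqrt t,r_0\}.
\end{equation}
By linearity, the continuity holds for every $f\in L^2.$

\subsection{Regularity of Weak Solutions}

As in~\cite{EM}, the passage from H\"older continuity to smoothness uses the
Schauder theory of~\cite[Theorem~11.2.1, Corollary~11.2.2]{EMbook}. This states
that, if $f$ is H\"older continuous on $P$ with respect to $\varrho,$ then
$\pa_tu=Lu$ has a solution in
$\cC^0([0,\infty)\times P)\cap\cC^\infty((0,\infty)\times P)$ with initial value
$f.$ For a Schauder approach to merely continuous data, see Pop~\cite{Pop}.

\begin{proof}[Proof of Theorem~\ref{app}(a)]
Let $f\in L^2$ and $\epsilon>0.$ Since $T_\epsilon f$ is H\"older continuous, it
is the initial value of such a solution $\tilde u.$ By~\eqref{green} and
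uniqueness, $\tilde u(t)=T_{t-t'}\tilde u(t')$ for $0<t'<t.$ Letting $t'\to0$
gives $\tilde u(t)=T_{t+\epsilon}f.$ Thus $T_tf$ is smooth for $t>\epsilon.$
\end{proof}

\subsection{The Upper Bound for the Heat Kernel}

\begin{proof}[Proof of Theorem~\ref{app}(b)]
By~\eqref{HP}, $f\mapsto T_tf(\xi)$ and $f\mapsto T_t^*f(\eta)$ are bounded
functionals on $L^2.$ Let them be represented by $k_t^\xi\geq0$ and
$\hat k_t^\eta\geq0.$ The semigroup property gives
$k_t^\xi=T^*_{t-\epsilon}k^\xi_\epsilon$ and
$\hat k_t^\eta=T_{t-\epsilon}\hat k^\eta_\epsilon,$ so we can define
\[
p_t(\xi,\eta)=\langle k^\xi_{t/2},\hat k^\eta_{t/2}\rangle
=k_t^\xi(\eta)=\hat k_t^\eta(\xi).
\]
For every $\eta$ this is a solution in $(t,\xi),$ and is smooth by part~(a). For
every $\xi$ it is a solution of the adjoint equation in $(t,\eta).$

Let $r=\min\{\sqrt t,r_0\},$ $\tau=t+6r^2,$ $B=B_r(\xi)$ and $B'=B_r(\eta).$
Applying~\eqref{HP} in each variable and averaging, we obtain
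\begin{equation}\label{avg}
p_t(\xi,\eta)\leq
C\,\frac{\langle T_\tau\mathbf 1_{B'},\mathbf 1_B\rangle}{\mu_L(B)\mu_L(B')}.
\end{equation}
We estimate the numerator by the method of Gaffney and Davies~\cite{Dav}. Let
$\phi=\varrho(\cdot,B'),$ $a\geq0,$ and $g(t)=e^{a\phi}T_t\mathbf 1_{B'}.$ As
$|\nabla\phi|\leq1,$ Young's inequality and~\eqref{formbound} give
\begin{align*}
\frac12\frac{d}{dt}\|g\|^2=-Q(e^{-a\phi}g,e^{a\phi}g)
&\leq\int_P\Big[-\frac12|\nabla g|^2+(2a^2+|X|^2)g^2\Big]d\mu_L\\
&\leq(2a^2+C)\|g\|^2.
\end{align*}
On $B$ we have $\phi\geq\delta:=(\varrho(\xi,\eta)-2r)_+.$ The choice
$a=\delta/(4\tau)$ yields
\[
\langle T_\tau\mathbf 1_{B'},\mathbf 1_B\rangle
\leq e^{-a\delta}\|g(\tau)\|\sqrt{\mu_L(B)}
\leq e^{C\tau-\delta^2/(8\tau)}\sqrt{\mu_L(B)\mu_L(B')}.
\]
We insert this in~\eqref{avg}, and note that $\tau\leq7t$ and
$\delta^2\geq\frac12\varrho(\xi,\eta)^2-4t.$ This proves the bound if
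$t\leq r_0^2.$ It also does so if $t>r_0^2,$ because, by compactness, every ball
of radius $r_0$ has measure at least $C^{-1}\mu_L(P).$
\end{proof}

\end{document}
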